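\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\NP}{N^{\mathfrak{P}}}
\newcommand{\cone}{\mathsf{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Geodesics in first-passage percolation cross any pattern\\ outside the percolation cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pattern is a local property of the passage times in first-passage percolation on $\Z^d$. Jacquet proved that geodesics cross every valid pattern a linear number of times, provided that the minimum of the support of the distribution carries a subcritical mass. We remove this assumption. For all $d\ge2$ and all distributions on $[0,\infty]$ whose finite edges are supercritical, the conclusion holds in every direction outside the percolation cone. Apart from two degenerate families of distributions, it holds in no other direction. The number of crossings is at least proportional to the probability of the pattern. We deduce that the strict inequality of van den Berg and Kesten outside the cone, and the differentiability of the limit shape at the edge of the cone, hold in every dimension.
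\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{Settings}

Let $d\ge2$. The nearest-neighbour edges $e$ of $\Z^d$ carry i.i.d.\ passage times $T(e)\in[0,\infty]$ with distribution $F$. Our only standing assumption is
\[
F([0,\infty))>p_c,
\]
where $p_c$ is the threshold of bond percolation on $\Z^d$. We write $a$ and $b$ for the minimum and the maximum of the support of $F$ in $[0,\infty]$. The \emph{bounded case} is $b<\infty$ and the \emph{unbounded case} is $b=\infty$.

The $\ell^1$ norm is written $|x|$, and $\be_1,\dots,\be_d$ is the canonical basis. A path $\pi$ has $|\pi|$ edges and total time $T(\pi)$, and $\pi_{y,z}$ is its subpath between $y$ and $z$. A path is \emph{oriented} if it has no two opposite steps. Let $t(x,y)$ be the infimum of $T(\pi)$ over the paths from $x$ to $y$. A \emph{geodesic} from $x$ to $y$ is a self-avoiding path $\gamma$ between them with $T(\gamma)=t(x,y)<\infty$.

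Choose $M_0<\infty$ with $F([0,M_0])>p_c$. Let $\cC$ be the infinite cluster of edges with time at most $M_0$, and let $\tilde x$ be a vertex of $\cC$ closest to $x$. Cerf and Th\'eret \cite{CT} proved that
\begin{equation}\label{e:shape}
\frac{t(\tilde0,\tilde x)-\mu(x)}{|x|}\longrightarrow0\quad\text{a.s. as }|x|\to\infty,
\end{equation}
for a seminorm $\mu$ which does not depend on $M_0$. This \emph{time constant} has the symmetries of the lattice. It is a norm if $F(\{0\})<p_c$, and it vanishes otherwise. Clearly $\mu(x)\ge a|x|$. The \emph{percolation cone} is
\[
\cone=\{x\in\R^d:\mu(x)=a|x|\}.
\]

Let $\vec p_c$ be the threshold of oriented bond percolation. Following \cite{BK}, $F$ is \emph{useful} if $a=0$ and $F(\{0\})<p_c$, or if $a>0$ and $F(\{a\})<\vec p_c$. In that case $\cone=\{0\}$, by Lemma 5.5 in \cite{BK}. If $a>0$ and $F(\{a\})\ge\vec p_c$, then $\cone\neq\{0\}$; this produces the flat edges of Durrett and Liggett \cite{DL}. Even then, $\be_1\notin\cone$ unless $F$ is a Dirac mass. The last two facts are checked in Section \ref{s:shape}.

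\subsection{Patterns}

We use the patterns of \cite{J1,J2}. A \emph{pattern} $\fP=(\Lambda,u^\Lambda,v^\Lambda,\cA^\Lambda)$ consists of a box $\Lambda=\prod_{i}\{0,\dots,L_i\}$, two distinct vertices $u^\Lambda,v^\Lambda$ of its boundary, called the endpoints, and an event $\cA^\Lambda$ depending on the times of the edges inside $\Lambda$. We set $\lambda=L_1+\dots+L_d$.

A self-avoiding path \emph{takes the pattern in $z+\Lambda$} if it visits $z+u^\Lambda$ and $z+v^\Lambda$, in either order, if it stays in $z+\Lambda$ between these two visits, and if the environment translated by $-z$ belongs to $\cA^\Lambda$. The number of such $z$ is denoted by $\NP(\pi)$. An \emph{external normal} at $y\in\Lambda$ is a vector $\bn\in\{\pm\be_1,\dots,\pm\be_d\}$ with $y+\bn\notin\Lambda$.

\begin{definition}
A pattern is valid if both of the following hold.
\begin{itemize}
\item With positive probability, $\cA^\Lambda$ occurs and a path of finite time inside $\Lambda$ joins the endpoints.
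\item Either $b=\infty$, or there are external normals $\bn$ at $u^\Lambda$ and $\bn'$ at $v^\Lambda$ with $\bn\ne\bn'$.
\end{itemize}
\end{definition}

The second condition cannot simply be dropped; see Remark 1.3 in \cite{J1} and Theorem \ref{t:all} below.

A \emph{threshold} is a number $\nu\in(a,\infty)$ with $F([\nu,\infty])>0$. In the bounded case, $\cA_\nu$ is the event that $\cA^\Lambda$ occurs and all the edges of $\Lambda$ have time at most $\nu$. In the unbounded case, $\cA_\nu$ is the event that $\cA^\Lambda$ occurs and the endpoints are joined inside $\Lambda$ by edges of time at most $\nu$. If $\fP$ is valid and $a<b$, then $\P(\cA_\nu)>0$ for some threshold: take $\nu=b$ if $b$ is a finite atom, and $\nu$ close to $b$ otherwise.

\subsection{Main result}

\begin{theorem}\label{t:main}
Let $\fP$ be a valid pattern and let $\eps>0$. There exist $\alpha,\beta_1,\beta_2>0$ such that, for all $x\in\Z^d$ with
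\begin{equation}\label{e:out}
\mu(x)\ge(a+\eps)|x|,
\end{equation}
we have
\[
\P\big(\exists\text{ a geodesic $\gamma$ from $0$ to $x$ with }\NP(\gamma)<\alpha|x|\big)\le\beta_1\mathrm e^{-\beta_2|x|}.
\]
Moreover, for any threshold $\nu$ one can take $\alpha=\kappa\,\P(\cA_\nu)$, where $\kappa>0$ depends only on $d$, $F$, $\eps$, $\nu$ and $(\Lambda,u^\Lambda,v^\Lambda)$.
\end{theorem}

The range of directions is optimal.

\begin{prop}\label{p:converse}
Assume that $F$ is not a Dirac mass and is not carried by $\{0,\infty\}$. There is a valid pattern such that, whenever $|x_n|\to\infty$ and $\mu(x_n)/|x_n|\to a$, we have for every $\alpha>0$
\[
\P\big(\exists\text{ a geodesic $\gamma$ from $0$ to $x_n$ with }\NP(\gamma)\ge\alpha|x_n|\big)\longrightarrow0.
\]
\end{prop}

Linear lower bounds for particular patterns go back to van den Berg and Kesten \cite{BK}. Andjel and Vares \cite{AV} obtained an exponential estimate for the pattern made of one slow edge. Jacquet \cite{J1} treated all valid patterns under a moment condition. In \cite{J2} he removed that condition and allowed infinite times. All these results assume that $F$ is useful. Theorem \ref{t:main} contains those of \cite{J1,J2}, since \eqref{e:out} then holds for every $x$ when $\eps$ is small. It goes further in three respects.
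\begin{enumerate}
\item \emph{The distribution need not be useful.} For instance, the theorem applies to $x=n\be_1$ for every distribution with $F(\{0\})<p_c$ other than a Dirac mass. This includes the chemical distance of bond percolation for all $p\in(p_c,1)$. For distributions which are not useful, the closest earlier results are those of Marchand \cite{M} and of Auffinger and Damron \cite{AD}, which are restricted to $d=2$.
\item \emph{The frequency is at least linear in the probability of the pattern.} This order cannot be improved in general. Indeed, if an event is split into $k$ parts of equal probability, the $k$ corresponding counts add up to at most $|\gamma|+1$. For patterns made of one edge, quantitative bounds in expectation are given in \cite{DHJLS}.
\item \emph{The bound holds for almost optimal paths}, and not only for geodesics. See Proposition \ref{p:near}.
\end{enumerate}
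We do not prove that $\NP(\gamma)/|x|$ converges. For a single edge this is a question of Hoffman, discussed in \cite{Bates,DHJLS}.

\subsection{Some applications}

The results of this section are proved in Section \ref{s:appl}.

\subsubsection*{Strict comparison of time constants}

\begin{theorem}\label{t:BK}
Let $F'\ne F$ be a distribution on $[0,\infty]$ with $F'([0,\infty))>p_c$ and time constant $\mu'$. Assume that there are random variables $\tau$ and $\tau'$, with distributions $F$ and $F'$, such that $\E[\tau'\mid\tau]\le\tau$. Then $\mu'(x)<\mu(x)$ for all $x\notin\cone$.
\end{theorem}

For useful $F$ this is the theorem of \cite{BK}, as extended in \cite{J2}. For $d=2$ and finite times it is due to Marchand \cite{M}. The case left aside in \cite{J2}, where $F$ is not useful, appears to be new for $d\ge3$. As an example, the time constant of the chemical distance in direction $\be_1$ is strictly decreasing on all of $(p_c,1]$, in every dimension.

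\subsubsection*{The limit shape at the edge of the cone}

\begin{theorem}\label{t:shape}
Assume $a>0$ and let $y\in\cone\setminus\{0\}$. Then
\[
\mu(y+z)=a|y+z|+o(|z|)\quad\text{as }z\to0.
\]
In particular, $\mu$ is differentiable at $y$ if no coordinate of $y$ vanishes. If $\vec p_c\le F(\{a\})<1$, the limit shape $\{\mu\le1\}$ is not a polytope.
\end{theorem}

For $d=2$ and finite mean, this is the theorem of Auffinger and Damron \cite{AD}. The recent differentiability results of \cite{OAI,JRS} are also planar.

\subsubsection*{Patterns which are not valid}

\begin{theorem}\label{t:all}
Let $F$ be an atomless distribution on $[0,\infty)$, and let $\gamma(x)$ be the a.s.\ unique geodesic from $0$ to $x$. For every pattern, valid or not, either $\sup_x\E[\NP(\gamma(x))]<\infty$, or there are $\alpha,\beta_1,\beta_2>0$ such that the bound of Theorem \ref{t:main} holds for all $x$.
\end{theorem}

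\subsection{Sketch of the proof}

\paragraph*{General idea.} Call $T(\pi)-a|z-y|$ the \emph{excess} of a path $\pi$ from $y$ to $z$. It is nonnegative and superadditive under concatenation. If a geodesic has a large excess in a box, one can resample the box and create a shortcut through the pattern. This is the scheme of \cite{BK}. When $F$ is useful, almost all long pieces of path have a large excess.

\paragraph*{Finding the excess.} When $F$ is not useful, \eqref{e:out} gives only a global excess. The geodesic could still consist of very long oriented pieces of edges with time $a$, pointing into different orthants. Then almost no box would contain any excess. We exclude this in Section \ref{s:costly}. We allow oriented paths to use a rare hook-shaped configuration, and we show that this raises their best score by a linear amount. The hook is akin to the bypasses of \cite{M,AD}. Those are attached to a rightmost path and rely on a translation argument of Durrett \cite{D}. Instead, we compare the environment with the one obtained by deleting a slab, which needs no planarity.

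\paragraph*{Penalized times.} In \cite{AV,J2} one studies paths which are forbidden to take the pattern. We charge a small price $s$ for each crossing, and we show that this increases the passage time by a linear amount in expectation. A concentration inequality then gives the exponential bound for all paths at once. So the stability properties required of the modifications in \cite{J1,J2} are not needed.

\paragraph*{Modification.} In the unbounded case we build a corridor with prohibitive walls. In the bounded case the walls can be crossed. We then build a fast path from which no substantial part can be removed without loss, and we place the pattern in its middle third.

\subsection{Reduction}

If $F(\{0\})\ge p_c$ or $a=b$, no $x\ne0$ satisfies \eqref{e:out}. We exclude these cases until Section \ref{s:appl}. Theorem \ref{t:main} follows from the next two statements.

\begin{prop}\label{p:near}
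Let $\fP$ be valid, let $\eps>0$ and let $\nu$ be a threshold with $\P(\cA_\nu)>0$. There is $\kappa_0>0$, depending only on $d$, $F$, $\eps$, $\nu$ and $(\Lambda,u^\Lambda,v^\Lambda)$, with the following property. Set $\alpha_0=\kappa_0\P(\cA_\nu)$. There are $C,c>0$ such that, for all $x$ satisfying \eqref{e:out}, with probability at least $1-C\mathrm e^{-c|x|}$, every self-avoiding path $\pi$ from $0$ to $x$ with $T(\pi)\le\mu(x)+\alpha_0|x|$ satisfies $\NP(\pi)\ge\alpha_0|x|$.
\end{prop}

\begin{lemma}\label{l:upper}
There is $C_0$ such that, for every $\eps'\in(0,1/10)$, there are $C,c>0$ for which the following holds with probability at least $1-C\mathrm e^{-c|x|}$. Every path of finite time from $0$ to $x$ visits vertices $u,v$ with
\[
|u|\le\eps'|x|,\qquad|v-x|\le\eps'|x|,\qquad t(u,v)\le\mu(x)+C_0\eps'|x|.
\]
\end{lemma}

Lemma \ref{l:upper} is a routine renormalization, given in Appendix \ref{s:app}.

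\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\alpha_0$ be given by Proposition \ref{p:near} for $\eps/2$. Take $\eps'$ so small that, whenever $x$ satisfies \eqref{e:out} and $|u|,|v-x|\le\eps'|x|$,
\[
\mu(v-u)\ge(a+\eps/2)|v-u|\quad\text{and}\quad\mu(x)+C_0\eps'|x|\le\mu(v-u)+\alpha_0|v-u|.
\]
Apply Proposition \ref{p:near} to the polynomially many such pairs $(u,v)$, and apply Lemma \ref{l:upper}. Outside an event of exponentially small probability, every geodesic $\gamma$ from $0$ to $x$ has a subpath $\gamma_{u,v}$ with $\NP(\gamma_{u,v})\ge\alpha_0|v-u|\ge\alpha_0|x|/2$.
\end{proof}

\subsection{Some tools and notations}

The letters $C,c$ denote positive constants which do not depend on $x$ or $n$ and may change from line to line. Besides standard percolation theory \cite{G}, we use the following results.
\begin{itemize}
\item[(T1)] There is $\rho$ such that $\P(t(\tilde0,\tilde x)>r)\le C\mathrm e^{-cr}$ for $r\ge\rho|x|$. See \cite{CT}, or Section 2.3 in \cite{GMPT}.
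\item[(T2)] If distributions $F_n$ with $F_n([0,\infty))>p_c$ converge weakly to $F$ on $[0,\infty]$, their time constants converge to $\mu$ uniformly on the unit sphere. This is Theorem 1.2 in \cite{GMPT}.
\item[(T3)] If $F(\{0\})<p_c$, there is $\eta_0>0$ such that, with probability at least $1-C\mathrm e^{-cn}$, every self-avoiding path from $0$ with $n$ edges has at least $\eta_0n$ edges of time greater than $\eta_0$. This is Proposition 5.8 in \cite{K}, applied to the indicators of $\{T(e)>\eta\}$ with $F([0,\eta])<p_c$.
\item[(T4)] Let $Z$ be a function of finitely many independent variables. For each variable, consider the largest increase of $Z$ obtainable by changing it. If the squares of these increases always sum to at most $v$, then $\operatorname{Var}Z\le v$ and $\P(Z\le\E Z-r)\le\mathrm e^{-r^2/(2v)}$. These are the Efron--Stein inequality and Theorem 6.7 in \cite{BLM}.
\item[(T5)] A Bernoulli field with a fixed finite range of dependence, and with marginals close enough to $1$, dominates an i.i.d.\ field with any prescribed parameter below $1$. See \cite{LSS}.
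\end{itemize}

For $M>\max(1,a)$, set $T_M(e)=\min(\max(T(e),1/M),M)$, so that $T_M(e)\ge a$. Let $t_M$ and $\mu_M$ be the corresponding passage time and time constant. By subadditivity $\E[t_M(0,x)]\ge\mu_M(x)$. By (T2), $\mu_M\to\mu$ uniformly on the unit sphere. For $s\in[0,1]$, define the penalized times
\[
H(\pi)=T_M(\pi)+s\NP(\pi),\qquad h(x)=\min\{H(\pi):\pi\text{ self-avoiding from $0$ to $x$}\}.
\]

An oriented path shows that $h(x)\le(M+2)|x|$ for $x\ne0$, so a minimizer has at most $M(M+2)|x|$ edges. Changing one time raises $h(x)$ by at most $M+\#\Lambda$. It cannot raise $h(x)$ unless the edge is within distance $\lambda$ of a given minimizer. Hence (T4) gives $C_M$ such that
\begin{equation}\label{e:conc}
\operatorname{Var}h(x)\le C_M|x|,\qquad\P\big(h(x)\le\E[h(x)]-r\big)\le\mathrm e^{-r^2/(2C_M|x|)}.
\end{equation}
If $a>0$, then $t\ge t_M$ for $M\ge1/a$. Taking $s=0$ and $M$ large, we get for every $\eps'>0$ a constant $c>0$ such that
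\begin{equation}\label{e:lower}
\P\big(t(0,w)\le\mu(w)-\eps'n\big)\le\mathrm e^{-cn}\quad\text{whenever }|w|\le n.
\end{equation}

\section{Local excess outside the cone}\label{s:costly}

Let $\cL_\eps$ be the set of linear forms $\ell$ on $\R^d$ such that $\ell\le\mu$ and $\max_i|\ell(\be_i)|\ge a+\eps$. If $x\neq0$ satisfies \eqref{e:out}, there is a linear form $\ell\le\mu$ with $\ell(x)=\mu(x)$, and it belongs to $\cL_\eps$.

Given $m\ge1$ and $\eta>0$, cut a path with $n$ edges into $\lfloor n/m\rfloor$ consecutive \emph{blocks} of $m$ edges, and a remainder. A block $\sigma$ from $y$ to $z$ is \emph{costly} if
\[
\sum_{e\in\sigma}\min(T(e),a+\eta)\ge a|z-y|+\eta.
\]

\begin{prop}\label{p:costly}
For every $\eps>0$ there are an integer $m$ and $\theta,\eta,C,c>0$ such that the following holds for all $\ell\in\cL_\eps$ and all $n$, with probability at least $1-C\mathrm e^{-cn}$. Every self-avoiding path from $0$ with $n$ edges, whose endpoint $x$ satisfies $\ell(x)\ge(a-\theta)n$, has at least $\theta n/m$ costly blocks.
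\end{prop}

For $a=0$ this is (T3), with $m=1$ and $\theta=\eta=\eta_0$. In the rest of this section $a>0$, and an edge is \emph{minimal} if its time is $a$.

\subsection{Oriented paths of minimal edges}

\begin{lemma}\label{l:hook}
For every $\eps>0$ there are an integer $K$, $\zeta\in(0,a]$ and $C,c>0$ such that, for all $\ell\in\cL_\eps$ and all positive multiples $m$ of $K$,
\[
\P\big(\exists\text{ an oriented path of $m$ minimal edges from $0$ to some $w$ with }\ell(w)\ge(a-\zeta)m\big)\le C\mathrm e^{-cm}.
\]
\end{lemma}

\begin{proof}
We may assume $0<F(\{a\})<1$. The set $\cL_\eps$ is invariant under reflections and permutations of the coordinates. At the cost of a factor $2^d$, it is therefore enough to consider paths with steps in $\{\be_1,\dots,\be_d\}$, and forms with $\ell(\be_1)\ge\ell(\be_i)\ge0$ for all $i$. Then $\ell(\be_1)\ge a+\eps$. Fix $K\ge3$ with $K\eps-2a\ge1$.

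\medskip\noindent\textbf{Crossings and scores.}
The height of a vertex is the sum of its coordinates. The $k$-th \emph{slab} is the set of edges whose two endpoints have height in $[(k-1)K,kK]$. Different slabs have no common edge. A \emph{crossing} of this slab is a path of at most $K+2$ minimal edges of the slab, from height $(k-1)K$ to height $kK$. It is \emph{direct} if it has $K$ edges. The \emph{score} of a path $\pi$ from $y$ to $z$ is $\ell(z-y)-a|\pi|$.

Let $G_{i,j}$ be the best score of a path from $0$ made of crossings of the first $i$ slabs, followed by direct crossings of the next $j$ slabs. If there is no such path, set $G_{i,j}=-\infty$. We have to bound $\P(G_{0,m/K}\ge-\zeta m)$.

\medskip\noindent\textbf{Hooks.}
For $z$ at the bottom of a slab, the \emph{hook} at $z$ is the path from $z$ with steps
\[
\be_1,\ \be_1,\ -\be_2,\ \be_1,\ \dots,\ \be_1,
\]
with $K+2$ steps in all. Its displacement $w_0=(K+1)\be_1-\be_2$ has height $K$. Its score is at least $K\ell(\be_1)-a(K+2)\ge1$. Only its first vertex is at the bottom of the slab, and only its last vertex is at the top.

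Let $\mathcal H_z$ be the event that the edges of the hook are minimal and that no other edge of the slab touching the hook is minimal. Its probability $\xi\in(0,1)$ does not depend on $z$ or $\ell$. On $\mathcal H_z$, a crossing which meets the hook must contain all of it, so it is not direct. Consequently, changing the times of the edges involved in $\mathcal H_z$ so that $\mathcal H_z$ occurs creates no new direct crossing.

\medskip\noindent\textbf{Deleting a slab.}
We claim that, for all $i,j\ge0$ and $r\in\R$,
\begin{equation}\label{e:rec}
\P(G_{i+1,j}\ge r)\ge(1-\xi)\,\P(G_{i,j+1}\ge r)+\xi\,\P(G_{i,j}+1\ge r).
\end{equation}
For $z$ of height $iK$, let $f^-(z)$ be the best score from $0$ to $z$ using crossings of the first $i$ slabs. It is finite for only finitely many $z$. For $z'$ of height $(i+1)K$, let $f^+(z')$ be the best score from $z'$ using direct crossings of the next $j$ slabs. Set
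\[
Y=\max_z\big(f^-(z)+f^+(z+w_0)\big).
\]
By independence and translation invariance, $Y$ has the distribution of $G_{i,j}$.

Let $\P'$ be the conditional probability given the times outside slab $i+1$. These times determine $Y$. Since $G_{i+1,j}\ge G_{i,j+1}$, it is enough to prove that
\[
\P'(G_{i+1,j}<r)\le(1-\xi)\,\P'(G_{i,j+1}<r)\qquad\text{on }\{Y+1\ge r\}.
\]
On this event, choose a maximizer $z$ in the definition of $Y$ by a deterministic rule. If $\mathcal H_z$ occurs, the hook gives $G_{i+1,j}\ge Y+1\ge r$. Since forcing $\mathcal H_z$ creates no direct crossing, we also have $\P'(G_{i,j+1}<r\mid\mathcal H_z)\ge\P'(G_{i,j+1}<r)$. Therefore
\[
\P'(G_{i+1,j}<r)\le\P'\big(\{G_{i,j+1}<r\}\setminus\mathcal H_z\big)\le(1-\xi)\,\P'(G_{i,j+1}<r),
\]
which proves \eqref{e:rec}.

\medskip\noindent\textbf{Conclusion.}
Applying \eqref{e:rec} $n$ times gives
\[
\P(G_{n,0}\ge r)\ge\sum_{j=0}^n\binom nj(1-\xi)^j\xi^{n-j}\,\P(G_{0,j}+n-j\ge r).
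\]
Let $j=m/K$ and choose $n$ with $\lfloor(n+1)(1-\xi)\rfloor=j$. Then $n\ge j$ and $n-j\ge\xi n-1$. Moreover $j$ is a mode of the binomial distribution above, so its weight is at least $1/(n+1)$. With $\zeta=\min(a,\xi/(2K))$ we have $\zeta m\le\xi n/2$, and hence
\[
\P(G_{0,j}\ge-\zeta m)\le(n+1)\,\P(G_{n,0}\ge\xi n/2-1).
\]
On the last event there is $w$ with $|w|\le(K+2)n$ and
\[
t(0,w)\le\ell(w)-\xi n/2+1\le\mu(w)-\xi n/2+1.
\]
By \eqref{e:lower} and a union bound over $w$, this has probability at most $C\mathrm e^{-cn}$, uniformly in $\ell$.
\end{proof}

\subsection{Proof of Proposition \ref{p:costly}}

Take $K$ and $\zeta$ from Lemma \ref{l:hook}, and set $\theta=\zeta/(8\mu(\be_1)+8)$. We will choose a multiple $m$ of $K$ and $\eta\le2a$. A block from $y$ to $z$ is \emph{flat} if it is oriented and all its edges have time at most $a+\eta$. It is \emph{fast} if $\ell(z-y)\ge(a-\zeta)m$. A block which is not flat is costly: either it has an edge of time greater than $a+\eta$, or $m\ge|z-y|+2$.

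Suppose that a path has fewer than $\theta n/m$ blocks which are not flat, and fewer than $\theta n/m$ blocks which are flat and fast. Each step increases $\ell$ by at most $\mu(\be_1)$. Hence, for large $n$,
\[
\ell(x)\le(a-\zeta)n+(2\theta n+m)\,\mu(\be_1)<(a-\theta)n.
\]
It remains to show that, with the required probability, no self-avoiding path from $0$ with $n$ edges has $\theta n/m$ or more flat and fast blocks.

By Lemma \ref{l:hook}, two given vertices are joined by a flat and fast block with probability at most
\[
q=C\mathrm e^{-cm}+m\,d^mF((a,a+\eta]).
\]
Choose $m$ large, and then $\eta$ small, so that $2(2m+1)^dq^\theta\le1/2$. Let $k=\lfloor n/m\rfloor$. There are at most $(2m+1)^{dk}$ choices for the endpoints of the blocks, and at most $2^k$ choices for the set of flat and fast blocks. The blocks of a self-avoiding path have no common edge. The van den Berg--Kesten inequality for disjoint occurrence, applied to the percolation of edges with time at most $a+\eta$, thus bounds the probability in question by $(2(2m+1)^dq^\theta)^k\le2^{-k}$. \qed

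\section{Penalized times}

\subsection{Proof of Proposition \ref{p:near}}

Fix $\fP$, $\eps$ and $\nu$. Replacing $\cA^\Lambda$ by $\cA_\nu$ can only decrease $\NP$, so we assume $\cA^\Lambda=\cA_\nu$. Write $\mathsf p=\P(\cA_\nu)$. Take $m,\theta,\eta$ from Proposition \ref{p:costly} and set $\delta=\theta\eta/(2m)$. Let $\gamma$ be the first minimizer of $H$ from $0$ to $x$, in some fixed order.

\paragraph*{Boxes.} For a multiple $N$ of $m$ and $k\in\Z^d$, let $B_k=Nk+\{-2N,\dots,2N\}^d$. Let $E_k$ be the set of edges with at least one endpoint in $B_k$. A vertex lies in at most $5^d$ boxes, and an edge in at most $2\cdot5^d$ of the sets $E_k$.

\paragraph*{Typical boxes and ready boxes.} Let $W\ge1$. If $b=\infty$ and $F(\{\infty\})=0$, the box $B_k$ is \emph{typical} when all the edges of $E_k$ have time at most $W$. For all other distributions, every box is typical. A box is \emph{ready} if it is typical, contains neither $0$ nor $x$, and contains a subpath of $\gamma$ whose excess for $T_M$ is at least $\delta N$.

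In the next two lemmas, the constants $N,W,c_1,c_2,s,M_1$ do not depend on the event $\cA^\Lambda$, on $M$ or on $x$.

\begin{lemma}\label{l:ready}
For every multiple $N$ of $m$ there are $W\ge1$ and $c_1>0$ with the following property. Let $M>\max(1,a+\eta)$ and $s\in[0,1]$. If $|x|$ is large enough, depending on $M$, if \eqref{e:out} holds, and if $\E[h(x)]\le\mu(x)+\theta|x|/2$, then the expected number of ready boxes is at least $c_1|x|$.
\end{lemma}

\begin{lemma}\label{l:modif}
There is a multiple $N$ of $m$ such that, for every $W\ge1$, there are $s\in(0,1]$, $c_2>0$ and $M_1$ with the following property. For all $M\ge M_1$, $x$ and $k$,
\[
\P\big(\text{$\gamma$ takes the pattern inside $B_k$, or uses an edge of $E_k$ with infinite time}\big)\ge c_2\,\mathsf p\,\P(B_k\text{ is ready}).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:near}]
Take $N$ from Lemma \ref{l:modif}, then $W$ and $c_1$ from Lemma \ref{l:ready}, then $s$ and $c_2$. Set $c_3=c_1c_2/(2\cdot5^d)$ and $\kappa_0=\min(\theta,sc_3)/8$. We claim that, for every large $M$ and all large $x$ satisfying \eqref{e:out},
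\begin{equation}\label{e:gap}
\E[h(x)]\ge\mu(x)+4\alpha_0|x|.
\end{equation}
This is clear if $\E[h(x)]>\mu(x)+\theta|x|/2$. Otherwise both lemmas apply. The path $\gamma$ has at most $h(x)/M$ edges of infinite time, so summing over $k$ gives
\[
\E[\NP(\gamma)]\ge c_3\mathsf p|x|-\frac{\E[h(x)]}M\ge\Big(c_3\mathsf p-\frac{\mu(\be_1)+\theta}M\Big)|x|.
\]
Since $h(x)\ge t_M(0,x)+s\NP(\gamma)$, we have $\E[h(x)]\ge\mu_M(x)+s\E[\NP(\gamma)]$. As $\mu_M\to\mu$ uniformly on the unit sphere, \eqref{e:gap} follows for large $M$.

By (T3) there is $K_0$ such that, with probability at least $1-C\mathrm e^{-c|x|}$, every self-avoiding path from $0$ with time at most $\mu(x)+\alpha_0|x|$ has at most $K_0|x|$ edges. Fix $M\ge K_0/\alpha_0$ for which \eqref{e:gap} holds. On the event just described, a path $\pi$ violating the proposition satisfies
\[
H(\pi)\le T(\pi)+|\pi|/M+\NP(\pi)\le\mu(x)+3\alpha_0|x|\le\E[h(x)]-\alpha_0|x|.
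\]
By \eqref{e:conc}, such a path exists with exponentially small probability.
\end{proof}

\subsection{Ready boxes crossed by the minimizer}

\begin{proof}[Proof of Lemma \ref{l:ready}]
Choose $\ell\in\cL_\eps$ with $\ell(x)=\mu(x)$, and let $n=|\gamma|\ge|x|$. By the variance bound in \eqref{e:conc}, $h(x)\le\mu(x)+\theta|x|$ with probability tending to $1$. Then $an\le T_M(\gamma)\le\ell(x)+\theta n$. By Proposition \ref{p:costly}, applied to all lengths at least $|x|$, the path $\gamma$ has at least $\theta n/m$ costly blocks with probability tending to $1$.

Cut $\gamma$ into pieces of $N$ edges, and a remainder. At least $\theta n/(2N)-1$ pieces contain $\theta N/(2m)$ or more costly blocks. By superadditivity, these pieces have excess at least $\delta N$ for $T_M$. A piece starting in $Nk+[0,N)^d$ is contained in $B_k$, and at most $N^d$ pieces start there. So, with $c_1=\theta/(12N^{d+1})$ and $|x|$ large, at least $4c_1n$ boxes contain such a piece.

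Suppose that a path from $0$ with $n$ edges meets $c_1n$ or more boxes which are not typical. The sets $E_k$ of the boxes that it meets contain at most $C_Nn$ edges in all, and at least $c_1n/(2\cdot5^d)$ of these edges have time greater than $W$. The probability that such a path exists is at most
\[
(2d)^n\,2^{C_Nn}\,F((W,\infty])^{c_1n/(2\cdot5^d)}.
\]
Boxes can fail to be typical only if $F(\{\infty\})=0$, so this is at most $\mathrm e^{-n}$ for large $W$. Finally, at most $2\cdot5^d$ boxes contain $0$ or $x$. Hence there are at least $2c_1|x|$ ready boxes with probability at least $1/2$.
\end{proof}

\subsection{Setup for the modification}

Fix $k$ and write $B=B_k$ and $E=E_k$. Let $T^*$ be equal to $T$ outside $E$, and to an independent copy of $T$ on $E$. It has the same distribution as $T$. Let $H^*$ be the corresponding penalized time, and let $\gamma^*$ be any minimizer of $H^*$.

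To each environment $T$ in which $B$ is ready, we will associate a \emph{target}. This is an event for the new times on $E$, chosen from a finite list by a deterministic rule, and of probability at least $c_2\mathsf p$. We will show that, when the target occurs, $\gamma^*$ takes the pattern inside $B$ or uses an edge of $E$ with infinite time, in the environment $T^*$. Conditioning on $T$ then proves Lemma \ref{l:modif}.

Assume that $B$ is ready. Let $u$ and $v$ be the first and the last vertex of $\gamma$ in $B$. They are distinct, $|u-v|\le4dN$, and by superadditivity
\begin{equation}\label{e:excess}
T_M(\gamma_{u,v})\ge a|u-v|+\delta N.
\end{equation}

Let $V$ be the number of translates of $\Lambda$ which meet $B$. We always take $s\le1/V$. Let $N^\circ(\pi)$ be the number of translates disjoint from $B$ in which $\pi$ takes the pattern. It does not depend on the times on $E$, and $N^\circ\le\NP\le N^\circ+V$. We will use the following operation.
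\begin{itemize}
\item[(S)] Let $\pi$ be a self-avoiding path from $0$ to $x$ which visits $z\in B$ and then $z'\in B$. Let $\sigma$ be a path in $B$ from $z$ to $z'$. There is a self-avoiding path $\pi'$ from $0$ to $x$, using only edges of $\pi_{0,z}$, $\sigma$ and $\pi_{z',x}$, with $N^\circ(\pi')\le N^\circ(\pi)$.
\end{itemize}
To see this, erase the loops of $\sigma$. Keep the part of $\sigma$ between its last vertex on $\pi_{0,z}$ and its next vertex on $\pi_{z',x}$, and complete it along $\pi$. Every subpath of the result which avoids $B$ is a subpath of $\pi$.

\section{Unbounded case}

We prove Lemma \ref{l:modif} when $b=\infty$.

\paragraph*{Construction of the corridor.} Fix $D$ such that a cube of side $D$ contains three disjoint translates of $\Lambda$, each surrounded by at least two layers of the cube. Assume $4N\ge D$. Let $\pi$ be an oriented path from $u$ to $v$, and let $B'\subset B$ be a cube of side $D$ containing its first edge. An oriented path never returns to a cube which it has left. So $\pi\cap B'=\pi_{u,u'}$ for some $u'\ne u$. One of the three translates in $B'$, say $\Lambda'$, contains neither $u$ nor $u'$.

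The graph $B'\setminus\Lambda'$ is $2$-connected. Indeed, it is the union of $2d$ boxes, one beyond each face of $\Lambda'$. Each of them is $2$-connected, and two of them associated with different coordinates share at least two vertices.

Choose, for each endpoint of $\Lambda'$, a neighbour outside $\Lambda'$. These two neighbours are distinct. By Menger's theorem, two disjoint paths in $B'\setminus\Lambda'$ join $\{u,u'\}$ to them. The \emph{corridor} consists of these two paths, the two edges attaching them to the endpoints of $\Lambda'$, the path $\pi_{u',v}$, and the edges of $\gamma$ just before $u$ and just after $v$. The edges of $E$ which are neither in the corridor nor in $\Lambda'$ are the \emph{walls}.

\paragraph*{The target.} Let $\eta'=\delta/(16d)$. We require that
\begin{itemize}
\item the edges of the corridor have time at most $a+\eta'$;
\item the translate of $\cA_\nu$ to $\Lambda'$ occurs;
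\item the walls have infinite time if $F(\{\infty\})>0$, and time greater than $W\cdot\#E$ otherwise.
\end{itemize}
This has probability at least $c_2\mathsf p$, where $c_2>0$ depends only on $d,F,\eta',N,W$. Take $s=1/V$ and $M_1>\max(a,1/\eta',W\cdot\#E)$.

\paragraph*{Consequences of the modification.} Consider the path which follows $\gamma$ up to $u$, follows the corridor, crosses $\Lambda'$ along edges of time at most $\nu$, and follows the corridor and $\gamma$ again. It is self-avoiding. Its $T^*_M$-time in $E$ is at most $(a+\eta')|u-v|+C_1$, where $C_1$ does not depend on $N$. Fix $N$ with $C_1+1\le\delta N/4$. By \eqref{e:excess},
\[
H^*(\gamma^*)\le H(\gamma)-\delta N/2\le H(\gamma^*)-\delta N/2.
\]
The penalties in $H(\gamma^*)$ and $H^*(\gamma^*)$ differ by at most $sV=1<\delta N/2$. Hence
\[
\sum_{e\in\gamma^*\cap E}T^*_M(e)<\sum_{e\in\gamma^*\cap E}T_M(e).
\]
In particular, $\gamma^*$ visits $B$. If $F(\{\infty\})=0$, the right side is at most $W\cdot\#E$ because $B$ is typical, so $\gamma^*$ uses no wall. If $F(\{\infty\})>0$ and $\gamma^*$ uses a wall, we are done.

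So assume that $\gamma^*$ uses no wall. Since $0,x\notin B$, it enters $B$ at one end of the corridor and leaves at the other. In between, it must cross $\Lambda'$ from one endpoint to the other. Thus it takes the pattern in $\Lambda'$. \qed

\section{Bounded case}

We prove Lemma \ref{l:modif} when $b<\infty$. Set $g=(\nu-a)/2>0$.

\subsection{Inserting the pattern in an oriented path}

The following construction is adapted from the overlapping patterns of \cite{J1}.

\begin{lemma}\label{l:insert}
There is an integer $R$, depending only on $a$, $\nu$ and $(\Lambda,u^\Lambda,v^\Lambda)$, with the following property. Let $I$ be an oriented path containing a straight subpath $S$ with $R$ edges. One can replace $S$ by a path $S'$ with the same ends and at most $3R$ edges, and choose a translate $\Lambda'$ of $\Lambda$, so that the following hold.
\begin{enumerate}
\item The new path $\bar I$ is self-avoiding, and $\bar I\cap\Lambda'$ is a subpath of $S'$ joining the two endpoints of $\Lambda'$. The two remaining parts of $\bar I$ are called the arms. Both $S'$ and $\Lambda'$ lie within distance $4R$ of $S$.
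\item Let $Q$ be the graph formed by the arms and $\Lambda'$. Give weight $\nu-g$ to the edges of the arms and weight $\nu$ to the edges of $\Lambda'$. If a path $\sigma$ joins two distinct vertices of $Q$ and uses no edge of $Q$, then these vertices are joined in $Q$ by a path of weight at most $\nu|\sigma|-g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $R_1$ with $gR_1\ge2\nu\lambda+g$. The \emph{core} is the path going straight from $u^\Lambda+R_1\bn$ to $u^\Lambda$, then to $v^\Lambda$ by an oriented path in $\Lambda$, then straight to $v^\Lambda+R_1\bn'$. Its middle part has no step $\bn$ and no step $-\bn'$, and $\bn\ne\bn'$. So the core is oriented.

Let $\be$ be the step of $S$. After reversing the core if necessary, it has no step $-\be$. Let $w$ be its displacement, and let $w_\perp$ be the component of $w$ orthogonal to $\be$. Choose an integer $R_2$ with $gR_2\ge2\nu(|w|+\lambda)+g$, and set $R=3R_2+|w|$. The path $S'$ consists of, in this order:
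\begin{itemize}
\item $R_2$ steps $\be$, then a translate of the core, which determines $\Lambda'$;
\item $R_2$ steps $\be$, then an oriented path with displacement $-w_\perp$;
\item the remaining steps $\be$, of which there are at least $R_2$.
\end{itemize}
The bounds on sizes are clear. Every subpath of $\bar I$ with at most $R_2$ edges is oriented. Since $|\bar I|=|I|+2|w_\perp|$, the length of any subpath of $\bar I$ exceeds the distance between its ends by at most $2|w|$.

We show that a vertex $z$ of an arm, other than its point of attachment, is joined to any other position $z'$ on the arms or in $\Lambda'$ by a path of $Q$ with weight at most
\begin{equation}\label{e:weight}
\nu|z-z'|-g.
\end{equation}

First let $z'$ be on an arm, and let $r\ge1$ be the number of edges of $\bar I$ between $z$ and $z'$. If $r\le R_2$, this subpath is oriented and contains an edge of an arm, which gives \eqref{e:weight}. If $r>R_2$, its weight is at most
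\[
(\nu-g)r+\nu\lambda\le\nu|z-z'|+2\nu|w|+\nu\lambda-gR_2,
\]
which also gives \eqref{e:weight}.

Next let $z'\in\Lambda'$. Follow the arm from $z$ to the endpoint $y$ of $\Lambda'$, in $r\ge1$ steps, and then take an oriented path to $z'$. The weight is $(\nu-g)r+\nu|y-z'|$. There are three cases.
\begin{itemize}
\item If $r\le R_1$, then $|z-z'|=r+|y-z'|$.
\item If $R_1<r\le R_2$, then $|z-z'|\ge r-\lambda$.
\item If $r>R_2$, then $|z-z'|\ge r-2|w|-\lambda$.
\end{itemize}
In each case, the choice of $R_1$ and $R_2$ gives \eqref{e:weight}.

Weights are nonnegative, so \eqref{e:weight} forces $z\neq z'$. This proves the first item. It also proves the second, unless both ends $z,z'$ of $\sigma$ are in $\Lambda'$. In that case the first step of $\sigma$ leaves $\Lambda'$, so $|\sigma|\ge|z-z'|+2$. An oriented path from $z$ to $z'$ then has weight at most $\nu|\sigma|-2\nu$.
\end{proof}

\subsection{Modification argument}

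\paragraph*{Constants.} Let $C_2$ be $4R$ plus the number of edges of $\Lambda$, and set $r_0=2(C_2b+2)$. Fix an integer $D>\max(4R,r_0/(b-a))$. None of these depends on $N$, which will be taken large. Then set
\[
\eta'=\min(g,1/\#E),\qquad s=\min(1,g/2)/V,\qquad M_1>\max(b,1/\eta').
\]

\paragraph*{Choice of the fast path.} Let $B^-=Nk+\{-2N+D,\dots,2N-D\}^d$. Let $\bar u,\bar v$ be the vertices of $B^-$ closest to $u,v$. Then $|u-\bar u|,|v-\bar v|\le dD$ and $|\bar u-\bar v|\le|u-v|$. Let $\pi_0$ be an oriented path from $\bar u$ to $\bar v$ made of at most $d$ straight segments.

For a subpath $J$ of $\pi_0$, possibly empty, let $\omega_J$ be equal to $a$ on $J$, to $b$ on $E\setminus J$, and to $T_M$ outside $E$. Set
\[
H_J(\pi)=\omega_J(\pi)+sN^\circ(\pi),\qquad\Phi(J)=\min\{H_J(\pi):\pi\text{ self-avoiding from $0$ to $x$}\}.
\]
Since $\omega_\emptyset\ge T_M$, we have $\Phi(\emptyset)\ge h(x)-1$. Use (S) to replace $\gamma_{u,v}$ by the path going through $\bar u$, $\pi_0$ and $\bar v$. By \eqref{e:excess},
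\[
\Phi(\pi_0)\le h(x)-\delta N+(2dD+2)b\le\Phi(\emptyset)-3\delta N/4
\]
for large $N$. Let $\eps_1=\delta/(16d)$, so that $\eps_1|\pi_0|\le\delta N/4$. Choose a subpath $I$ of $\pi_0$ which minimizes $\Phi(I)+\eps_1|I|$. Then $\Phi(I)\le\Phi(\emptyset)-\delta N/2$. As $\Phi(\emptyset)\le\Phi(I)+b|I|$, we get $|I|\ge\delta N/(2b)$.

Split $I$ into three consecutive parts $I_1,I_2,I_3$, each with at least $\lfloor|I|/3\rfloor$ edges. Fix $N$ so large that, in addition, $\lfloor\delta N/(6b)\rfloor>\max(dR,r_0/\eps_1)$. The minimality of $I$ gives
\begin{equation}\label{e:thirds}
\Phi(I\setminus I_1)>\Phi(I)+r_0,\qquad\Phi(I\setminus I_3)>\Phi(I)+r_0.
\end{equation}
Moreover $I_2$ contains a straight subpath $S$ with $R$ edges. Apply Lemma \ref{l:insert}. The resulting graph $Q$ lies in $B$, and $I_1$ and $I_3$ lie in different arms.

\paragraph*{The target.} We require that
\begin{itemize}
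\item the edges of the arms have time at most $a+\eta'$;
\item the translate of $\cA_\nu$ to $\Lambda'$ occurs;
\item the other edges of $E$ have time at least $\max(\nu,b-\eta')$.
\end{itemize}
Since $\nu$ is a threshold, this has probability at least $c_2\mathsf p$, where $c_2>0$ depends only on $d,F,\nu,N$. On the target, the $T_M^*$-times on $Q$ are at most the weights of Lemma \ref{l:insert}.

\paragraph*{The minimizer visits both arms.} On $E$, the times $T^*_M$ and $\omega_I$ differ by at most $\eta'$, except on the at most $C_2$ edges of $S\cup S'\cup\Lambda'$, where they differ by at most $b$. Thus $|H^*-H_I|\le C_2b+2$ on self-avoiding paths, and so
\begin{equation}\label{e:almost}
H_I(\gamma^*)\le\Phi(I)+r_0.
\end{equation}
If $\gamma^*$ used no edge of $I_1$, we would have $\Phi(I\setminus I_1)\le H_I(\gamma^*)$, against \eqref{e:thirds}. The same applies to $I_3$. So $\gamma^*$ visits some $z\in I_1$ and some $z'\in I_3$.

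\paragraph*{It stays in $B$ between these visits.} By \eqref{e:almost} and (S), applied with the path $I_{z,z'}$,
\[
\omega_I(\gamma^*_{z,z'})\le a|z-z'|+r_0.
\]
Every edge has $\omega_I$-time at least $a$. Hence $\gamma^*_{z,z'}$ has at most $r_0/(b-a)<D$ edges in $E\setminus I$. To leave $B$ from $B^-$, it would need at least $D$ such edges.

\paragraph*{It takes the pattern.} Suppose that $\gamma^*_{z,z'}$ uses an edge outside $Q$, and let $\sigma$ be a maximal subpath made of such edges. Its ends are distinct vertices of $Q$. It lies in $B$, so $T^*_M(\sigma)\ge\nu|\sigma|$. Lemma \ref{l:insert} and (S) give a self-avoiding path $\pi'$ from $0$ to $x$ with
\[
H^*(\pi')\le H^*(\gamma^*)-g+sV<H^*(\gamma^*),
\]
which is impossible. So $\gamma^*_{z,z'}$ is a self-avoiding path of $Q$ from one arm to the other. It therefore crosses $\Lambda'$ from one endpoint to the other, and takes the pattern. \qed

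\section{Proofs of the converse and of the applications}\label{s:appl}

\subsection{Directions inside the cone}

\begin{proof}[Proof of Proposition \ref{p:converse}]
The probability that $t(0,x_n)<\infty$, while $0$ or $x_n$ is outside the infinite cluster of finite edges, tends to $0$. For $0$ in this cluster, $t(0,\tilde0)$ is a.s.\ finite. By stationarity and \eqref{e:shape}, the excess of the geodesics from $0$ to $x_n$, when they exist, is therefore $o(|x_n|)$ in probability. This excess equals
\[
\sum_{e\in\gamma}(T(e)-a)+a(|\gamma|-|x_n|).
\]

If $F([a+\eta,\infty))>0$ for some $\eta>0$, take the pattern made of one edge with time in $[a+\eta,\infty)$. The excess is then at least $\eta\NP(\gamma)$.

Otherwise $a>0$ and the support of $F$ is $\{a,\infty\}$. Take the unit square spanned by $\be_1,\be_2$, with endpoints $0$ and $\be_1$. Require the edge between the endpoints to be infinite and the other three to be finite. Each crossing uses a step $\be_2$ and a step $-\be_2$, and an edge lies in at most two translates of the square. So the excess is at least $a\NP(\gamma)$.
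\end{proof}

\subsection{Strict comparison of time constants}

\begin{proof}[Proof of Theorem \ref{t:BK}]
Let the pairs $(T(e),T'(e))$ be i.i.d.\ copies of $(\tau,\tau')$. We first find a valid pattern and $c_4>0$ with the following property. On $\cA^\Lambda$, for every self-avoiding path $\sigma$ in $\Lambda$ between the endpoints with $T(\sigma)<\infty$, the optimal $T'$-time between the endpoints in $\Lambda$ has conditional expectation, given $T$, at most $T(\sigma)-c_4$. There are three cases.

\emph{First case:} $\P(\tau<\infty,\ \E[\tau'\mid\tau]<\tau)>0$. Take one edge, and require that its time be finite and that $\E[T'(e)\mid T(e)]\le T(e)-c_4$, with $c_4$ small.

\emph{Second case:} $\E[\tau'\mid\tau]=\tau$ on $\{\tau<\infty\}$, and $\P(\tau<\infty,\ \tau'\neq\tau)>0$. There are $c>0$ and a set $A\subset[0,\infty)$, with $F(A)>0$ and diameter at most $c/2$, such that
\[
\P(\tau'\ge\tau+c\mid\tau)\ge c\quad\text{and}\quad\P(\tau'\le\tau\mid\tau)\ge c\qquad\text{on }\{\tau\in A\}.
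\]
As in \cite{BK}, we use two competing routes. Take a unit square with opposite corners as endpoints and with all four times in $A$. With conditional probability at least $c^4$, the other route is faster than $\sigma$ for $T'$ by at least $c$. So $c_4=c^5$ works.

\emph{Third case:} $\tau'=\tau$ on $\{\tau<\infty\}$. Since $F'\neq F$, there is $M'$ with $c_4:=\P(\tau'\le M'\mid\tau=\infty)>0$. Since $\mu\ne0$, there is $\eta>0$ with $F([\eta,\infty))>0$. Take $\Lambda=\{0,1\}\times\{0,\dots,j\}\times\{0\}^{d-2}$ with $(2j+1)\eta\ge M'+1$, and endpoints $0$ and $\be_1$. Require the U-shaped path through $j\be_2$ and $\be_1+j\be_2$ to have all its times in $[\eta,\infty)$, and the other edges to be infinite. Then $\sigma$ is this path. With conditional probability $c_4$, the edge $\{0,\be_1\}$ is faster than $\sigma$ for $T'$ by at least $1$.

Now let $x\notin\cone$ and $x_n=\lfloor nx\rfloor$. Choose, as a function of $T$, a self-avoiding path $\pi_n$ from $\tilde0$ to $\tilde x_n$ with time at most $t(\tilde0,\tilde x_n)+1$. We use \eqref{e:shape}, and Proposition \ref{p:near} with a union bound over the ends. There is $c_5>0$ such that, on an event depending on $T$ and of probability tending to $1$:
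\begin{itemize}
\item the ends of $\pi_n$ are within distance $\sqrt n$ of $0$ and $x_n$;
\item $T(\pi_n)\le n\mu(x)+o(n)$;
\item $\pi_n$ takes the pattern in at least $c_5n$ disjoint translates of $\Lambda$.
\end{itemize}
Replace these crossings by $T'$-optimal ones. On the same event, the new path has conditional expected $T'$-time at most $n(\mu(x)-c_4c_5)+o(n)$.

For the times $\min(T',M)$, joining the ends to $0$ and $x_n$ costs $o(n)$, and so does the complementary event in expectation. Their time constant at $x$ is therefore at most $\mu(x)-c_4c_5$. Letting $M\to\infty$ and using (T2) gives $\mu'(x)\le\mu(x)-c_4c_5$.
\end{proof}

\subsection{The limit shape at the edge of the cone}\label{s:shape}

Let $a>0$. We first check the two facts about $\cone$ stated in the introduction.

If $F(\{a\})>\vec p_c$, then with positive probability an infinite oriented path of minimal edges starts at $0$. By \eqref{e:shape} and compactness, $\cone\ne\{0\}$. By (T2), applied to $(1-1/n)F+\delta_a/n$, the same holds when $F(\{a\})=\vec p_c$.

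Suppose that $F(\{a\})<1$, and fix $M>\max(1,a,1/a)$. A self-avoiding path from $0$ to $n\be_1$ with $T_M$-time at most $(a+\eps)n$ has at most $\eps n/a$ steps different from $\be_1$. There are at most $\mathrm e^{\phi(\eps)n}$ paths of this form, where $\phi(\eps)\to0$ as $\eps\to0$. Each of them has $T_M$-time at most $(a+\eps)n$ with probability at most $\mathrm e^{-cn}$, where $c$ does not depend on small $\eps$. Hence $\mu(\be_1)\ge\mu_M(\be_1)>a$.

\begin{proof}[Proof of Theorem \ref{t:shape}]
Let $\ell$ be a subgradient of $\mu$ at $y$, that is, a linear form with $\ell\le\mu$ and $\ell(y)=\mu(y)$. Suppose that $\ell\in\cL_\eps$ for some $\eps>0$. Take $m,\theta,\eta$ from Proposition \ref{p:costly} and $M>\max(1,1/a,a+\eta)$. Then $a|y|\le\mu_M(y)\le\mu(y)=a|y|$.

Let $x_n=\lfloor ny\rfloor$. With probability tending to $1$, a $T_M$-geodesic from $0$ to $x_n$ has time $a|x_n|+o(n)$, and therefore has $|x_n|+o(n)$ edges. Since $\ell(x_n)=a|x_n|+O(1)$, Proposition \ref{p:costly} shows that it has at least $\theta|x_n|/m$ costly blocks. Its excess is then at least $\eta\theta|x_n|/m$, a contradiction.

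Thus every subgradient $\ell$ at $y$ satisfies $\ell\le a|\cdot|$. By convexity, with the maximum taken over these subgradients,
\[
\mu(y+z)=\max_\ell\ell(y+z)+o(|z|)\le a|y+z|+o(|z|).
\]
The reverse inequality always holds.

Finally, let $\vec p_c\le F(\{a\})<1$. Take $y\in\cone\setminus\{0\}$ with nonnegative coordinates. If the limit shape were a polytope, $\mu-a|\cdot|$ would be piecewise affine on the segment from $y$ to $\be_1$. It is positive at $\be_1$. At its last zero, its right derivative vanishes by the first part. So it would vanish a little further, which is absurd.
\end{proof}

\subsection{Patterns which are not valid}

\begin{proof}[Proof of Theorem \ref{t:all}]
Here $F$ is useful. We may assume $\P(\cA^\Lambda)>0$. If $b=\infty$, the pattern is valid, so assume $b<\infty$.

Say that a crossing of the pattern by a geodesic is \emph{extendable} if there are a box $\Lambda'$ containing the translate of $\Lambda$, and a subpath of the geodesic in $\Lambda'$ containing the crossing, whose ends $u',v'$ have two distinct external normals for $\Lambda'$.

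Suppose that an extendable crossing exists with positive probability. By countability, we can fix $\Lambda'$, $u'$, $v'$ and the translate of $\Lambda$. Consider the event that the optimal path from $u'$ to $v'$ in $\Lambda'$ is unique and takes the pattern in this translate. It defines a valid pattern $\fP'$, and $\NP\ge N^{\fP'}$ on geodesics. Theorem \ref{t:main} gives the second alternative.

Suppose now that a.s.\ no crossing is extendable. Let $\gamma(x)$ take the pattern in $\Lambda_0=z+\Lambda$, with $0,x\notin\Lambda_0$. Follow the two halves of $\gamma(x)$ away from the crossing. They must first leave $\Lambda_0$ by the same step $\bn$. Let $\Lambda_j=\Lambda_0+\{0,\bn,\dots,j\bn\}$, and call $\Lambda_j\setminus\Lambda_{j-1}$ its top face.

If both halves first leave $\Lambda_{j-1}$ by the step $\bn$, both reach the top face of $\Lambda_j$ before leaving $\Lambda_j$. If moreover $0,x\notin\Lambda_j$, both first leave $\Lambda_j$ by the step $\bn$. Otherwise we could stop one half at its exit and the other on the top face, and the crossing would be extendable.

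By induction, there is $j$ such that the top face of $\Lambda_j$ contains $0$ or $x$ and is visited by both halves. So $\gamma(x)$ has a subpath with at least $2j$ edges whose ends are within distance $\lambda$ of that point and of each other. This subpath has time at most $\lambda b$, and $j\ge\min(|z|,|z-x|)-\lambda$. By (T3), this has probability at most $C\mathrm e^{-c\min(|z|,|z-x|)}$. Summing over $z$ gives the first alternative.
\end{proof}

\appendix

\section{Upper bound on the time of geodesics}\label{s:app}

We prove Lemma \ref{l:upper}.

\paragraph*{First step: long paths of finite time meet $\cC$.} We show that $M_0$ can be chosen so that
\begin{equation}\label{e:meet}
\P\big(\exists\text{ a path of finite time from $0$ to distance $r$ which avoids }\cC\big)\le C\mathrm e^{-cr}.
\end{equation}
Call $k\in\Z^d$ good if the box $2nk+[-2n,2n]^d$ has the following two properties. First, its finite edges have a cluster which joins every pair of opposite faces and contains every path of finite edges in the box with diameter at least $n$. Second, none of its edges has time in $(M_0,\infty)$. By Section 7.4 in \cite{G}, the probability of being good is arbitrarily close to $1$ if $n$, and then $M_0$, are large.

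The clusters of two neighbouring good sites intersect. So, if $k$ lies in an infinite cluster of good sites, every long path of finite time visiting $2nk+[-n,n)^d$ meets $\cC$. By (T5) and a Peierls argument, outside an event of probability $C\mathrm e^{-cr}$, every path of sites from the origin to distance $r$ meets an infinite cluster of good sites. This gives \eqref{e:meet}.

By (T1) and a union bound, for every ball $\mathcal B$ of radius $r$,
\begin{equation}\label{e:ball}
\P\big(\exists\,u,v\in\cC\cap\mathcal B:t(u,v)>2\rho r\big)\le C\mathrm e^{-cr}.
\end{equation}

\paragraph*{Second step: a fast path in a lattice direction.} Fix $y\in\Z^d\setminus\{0\}$. We show that, with probability at least $1-C\mathrm e^{-cn}$, some path with time at most $n\mu(y)+\eps'n$ starts within distance $\eps'n$ of $0$ and ends within distance $\eps'n$ of $ny$.

Let $y'$ be a basis vector not parallel to $y$, and let $j\ge1$ be an integer with $(\mu(y')+1)/j\le\eps'$. For a large integer $L$ and for $i+k$ even, set $z_{i,k}=L(ijy+ky')$. An \emph{anchor} of $(i,k)$ is a vertex within distance $\sqrt L$ of $z_{i,k}$ whose cluster of edges with time at most $M_0$ reaches distance $L$ from it. The bond from $(i,k)$ to $(i+1,k\pm1)$ is \emph{open} if both sites have anchors, and if any two anchors, one for each site, are joined by a path with time at most $L(j\mu(y)+\mu(y')+1)$ which stays within distance $C'L$ of $z_{i,k}$.

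For a large constant $C'$, independent of $L$, a bond is open with probability tending to $1$ as $L\to\infty$. Indeed, the radius of a finite supercritical cluster has an exponential tail (Section 8.4 in \cite{G}). So, with high probability, the anchors are exactly the vertices of $\cC$ in the two balls, and they exist. The bound on the time follows from \eqref{e:shape} and \eqref{e:ball}, and the confinement from (T3). The range of dependence is bounded uniformly in $L$. By (T5), we can fix $L$ so that the open bonds dominate an independent percolation with parameter $1-q$, with $q$ as small as we wish.

Let $n'=\lfloor n/(Lj)\rfloor$. Suppose that no open oriented path crosses the rectangle $[0,n']\times[-\eps'n'/2,\eps'n'/2]$ from left to right. Then a dual path from bottom to top bounds the set of sites reached from the left. At least half of its steps go upwards, and these cross closed bonds. For small $q$, counting dual paths bounds the probability of this event by $C\mathrm e^{-cn'}$. Otherwise, choose one anchor for each site of an open crossing and concatenate the paths between them. For large $n$, this gives the required path.

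\paragraph*{Conclusion.} There is a finite set of vectors $y$ such that every large $x$ is within distance $\eps'|x|$ of some $ny$ with $c|x|\le n\le2|x|$. The path of the second step then has its ends within distance $3\eps'|x|$ of $0$ and $x$. Its time is at most $\mu(x)+(\mu(\be_1)+2)\eps'|x|$.

The following statements hold outside an event of exponentially small probability. By \eqref{e:meet} and a union bound over its ends, this path meets $\cC$ within distance $4\eps'|x|$ of $0$ and within distance $4\eps'|x|$ of $x$. By \eqref{e:meet} again, every path of finite time from $0$ to $x$ visits some $u,v\in\cC$ with $|u|,|v-x|\le\eps'|x|$. By \eqref{e:ball},
\[
t(u,v)\le\mu(x)+(\mu(\be_1)+2+16\rho)\,\eps'|x|.
\]
This proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AV} E.~D. Andjel and M.~E. Vares. First passage percolation and escape strategies. \emph{Random Structures Algorithms}, 47(3):414--423, 2015.

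\bibitem{AD} A.~Auffinger and M.~Damron. Differentiability at the edge of the percolation cone and related results in first-passage percolation. \emph{Probab. Theory Related Fields}, 156:193--227, 2013.

\bibitem{Bates} E.~Bates. Empirical measures, geodesic lengths, and a variational formula in first-passage percolation. arXiv:2006.12580.

\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities for the time constant in first-passage percolation. \emph{Ann. Appl. Probab.}, 3(1):56--80, 1993.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CT} R.~Cerf and M.~Th\'eret. Weak shape theorem for first passage percolation with infinite passage times. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52(3):1351--1381, 2016.

\bibitem{DHJLS} M.~Damron, J.~Hanson, C.~Janjigian, W.-K. Lam, and X.~Shen. Estimates for the empirical distribution along a geodesic in first-passage percolation. arXiv:2010.08072.

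\bibitem{D} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.}, 12(4):999--1040, 1984.

\bibitem{DL} R.~Durrett and T.~M. Liggett. The shape of the limit set in Richardson's growth model. \emph{Ann. Probab.}, 9(2):186--193, 1981.

\bibitem{GMPT} O.~Garet, R.~Marchand, E.~B. Procaccia, and M.~Th\'eret. Continuity of the time and isoperimetric constants in supercritical percolation. \emph{Electron. J. Probab.}, 22, 2017. arXiv:1512.00742.

\bibitem{G} G.~Grimmett. \emph{Percolation}. Springer, second edition, 1999.

\bibitem{J1} A.~Jacquet. Geodesics in first-passage percolation cross any pattern. arXiv:2204.02021.

\bibitem{J2} A.~Jacquet. Geodesics cross any pattern in first-passage percolation without any moment assumption and with possibly infinite passage times. arXiv:2310.04091.

\bibitem{JRS} C.~Janjigian, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen. Differentiability of the shape function in the planar corner growth model. arXiv:2611.33433.

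\bibitem{K} H.~Kesten. Aspects of first passage percolation. In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, pages 125--264. Springer, 1986.

\bibitem{LSS} T.~M. Liggett, R.~H. Schonmann, and A.~M. Stacey. Domination by product measures. \emph{Ann. Probab.}, 25(1):71--95, 1997.

\bibitem{M} R.~Marchand. Strict inequalities for the time constant in first passage percolation. \emph{Ann. Appl. Probab.}, 12(3):1001--1038, 2002.

\bibitem{OAI} OpenAI. Strict convexity and differentiability of the planar exponential first-passage limit shape. Preprint, \texttt{github.com/openai/math}, 2026.

\end{thebibliography}
\end{document}
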